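# Optimal column subset selection for entrywise losses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We improve the main theorem of Woodruff and Yasuda [WY23], on column subset selection for general entrywise losses, in its distortion, its number of columns and its hypotheses. The new distortion is optimal up to a constant for every even, monotone, doubling loss. For every entrywise $\ell_p$ norm, we give a deterministic polynomial-time algorithm with distortion $O(k^{|1/2-1/p|})$ that selects only $2k$ columns, where previous algorithms used order $k\log d$ or more. For the Huber loss, we reduce the distortion from $O(k)$ to the optimal $O(\sqrt k)$ and determine the optimal number of columns. These results answer both offline open questions of [WY23].

## 1. Previous and new results

Let $A\in\mathbb R^{n\times d}$ have columns $a_j$, and let $1\le k\le d$. Write $A_S$ for the submatrix with columns in $S$. A *loss* is a function $g:\mathbb R\to[0,\infty)$ that vanishes exactly at $0$. Put

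$$\|Y\|_g=\sum_{i,j}g(Y_{ij}),\qquad \mathrm{OPT}_g=\inf_{\operatorname{rank}L\le k}\|A-L\|_g .$$

A pair $(S,X)$ has *distortion* $\kappa$ if $\|A-A_SX\|_g\le\kappa\,\mathrm{OPT}_g$. We define $\mathrm{OPT}_p$ and distortion for the entrywise norm $\|\cdot\|_p$ in the same way. The Huber loss is $H(x)=x^2/2$ for $|x|\le1$ and $H(x)=|x|-1/2$ otherwise.

As in [WY23], the parameters $\mathsf{ati}_t$ and $\mathsf{lin}$ are the best constants in

$$g\Big(\sum_{i\le t}x_i\Big)\le \mathsf{ati}_t\sum_{i\le t} g(x_i),\qquad \frac{g(y)}{g(x)}\ge\mathsf{lin}\,\frac{|y|}{|x|}\quad(0<|x|\le|y|).$$

The approximation factor of an oracle for $g$-regression is denoted $\mathsf{reg}$.

### 1.1 Best previous results

The main theorem of [WY23], improving [SWZ19], selects $O(s\log^2d)$ columns with distortion

$$O\big(\mathsf{reg}\cdot\sqrt s\cdot\mathsf{ati}_{2s+1}/\mathsf{lin}\big),\qquad s=O(k\log\log k). \tag{1}$$

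Linear-size volumetric spanners [HK16, BMV23] allow $s=O(k)$. The table includes this improvement and omits constant factors. It lists the best polynomial-time bounds I know; I could consult the literature only from memory.

| Loss | Previous columns | Previous distortion | New columns | New distortion |
|---|---|---|---|---|
| General [WY23, BMV23] | $k\log^2d$ | $\mathsf{reg}\sqrt k\,\mathsf{ati}_{O(k)}/\mathsf{lin}$ | $k\log\frac{2d}k$ | $\mathsf{reg}\,\rho_g(128k)$, see (2) |
| Huber [WY23, BMV23] | $k\log d$ | $k$ | $k+\frac{k\log(d/k)}{\log 2k}$ | $\sqrt k$ |
| $\ell_p$, $1\le p<2$ [MW21] | $k\log k\log d$ | $(k\log k)^{1/p-1/2}$ | $2k$ | $k^{1/p-1/2}$ |
| $\ell_p$, $2<p\le\infty$ [WY23] | $k\log d$ | $k^{1/2-1/p}$ | $2k$ | $k^{1/2-1/p}$ |

For $p>2$, [WY23] also shows that $O(k)$ suitable columns exist, but its construction requires the optimal rank-$k$ factorization.

Distortion lower bounds of $k^{|1/2-1/p|-o(1)}$ were known for $p=1$ [SWZ17], $1<p<2$ [MW21] and $p=\infty$ [WY23]. I also recall from [SWZ19] that constant Huber distortion requires $\Omega(\sqrt{\log n})$ columns for $n\times n$ matrices and $k=1$.

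The two offline open questions of [WY23] are whether Huber distortion $O(\sqrt k)$ is achievable, and whether $k^{1/2-1/p}$ is tight for $2<p<\infty$. We do not address its online results, which were improved in [WY25].

### 1.2 New results

Let $\bar g(y)=\sup_{|z|\le y}g(z)$, and define

$$\rho_g(r)=\sup\left\{\frac{\bar g(y)/y^2}{g(x)/x^2}\ :\ x\ne0,\ \ r^{-1/2}\le \frac y{|x|}\le r^{1/2}\right\}.$$

This measures how far $g$ is from quadratic across scales of ratio $\sqrt r$. It equals $r^{|p/2-1|}$ for $|x|^p$, $\sqrt r$ for Huber, and $r$ for the Cauchy and Tukey losses.

**Theorem 1 (general losses).** Let $g$ be any loss with $\rho_g(128k)<\infty$, with a regression oracle for at most $16k$ columns. A randomized polynomial-time algorithm selects $O(k\log(2d/k))$ columns and, with probability at least $0.99$, achieves distortion

$$288\cdot\mathsf{reg}\cdot\rho_g(128k).$$

Under the hypotheses of (1), this is at most

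$$O\left(\frac{\mathsf{reg}}{\mathsf{lin}}\Big(\sqrt k+\max_{t\le\lceil\sqrt{128k}\rceil}\frac{\mathsf{ati}_t}{t}\Big)\right). \tag{2}$$

Thus the product in (1) becomes a sum, and linear growth is no longer required.

In the next two theorems the input is rational, and running time is polynomial in its bit length.

**Theorem 2 ($\ell_p$ norms).** Fix a rational $p\ge1$, or $p=\infty$. For every $m\ge k$, a deterministic polynomial-time algorithm selects at most $m$ columns with distortion

$$250\left(\frac{m+1}{m-k+1}\right)^{3/2+1/p}(m+1)^{|1/2-1/p|}.$$

In particular, $2k$ columns give distortion $O(k^{|1/2-1/p|})$. So do $\lceil(1+\varepsilon)k\rceil$ columns, for any fixed $\varepsilon>0$.

**Theorem 3 (Huber loss).** For every integer $\kappa\ge\max(2,\sqrt k)$, a deterministic polynomial-time algorithm achieves Huber distortion $O(\kappa)$ with at most $3k\big(1+\log_\kappa(1+d/k)\big)$ columns.

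Call a loss *$D$-regular*, where $D\ge2$, if it is even, nondecreasing on $[0,\infty)$, and satisfies $g(2x)\le Dg(x)$.

**Theorem 4 (lower bounds).**

**(a)** Let $g$ be $D$-regular and let $k,\beta\ge1$ be integers. There is a matrix with $2\beta k\le d\le4\beta k$ on which every set of at most $\beta k$ columns has distortion at least $c\beta^{-C}\rho_g(k)$. Here $c,C>0$ depend only on $D$. For the $\ell_p$ norm with $2<p<\infty$, one obtains $\Omega_p(k^{1/2-1/p}\beta^{-1/p})$.

**(b)** For all $d\ge k$ and $\kappa\ge2$, there is a matrix with $d$ columns on which Huber distortion $\kappa$ requires $\Omega\big(k(1+\log_\kappa(d/k))\big)$ columns.

**Optimality.** For regular $g$ we have $\rho_g(128k)\le\rho_g(128)\rho_g(k)=O_D(\rho_g(k))$. Given any budget of $C'k\log(2d/k)$ columns, apply (a) with a constant $\beta$ satisfying $\beta\ge C'\log(8\beta)$. This shows that, apart from the oracle factor, Theorem 1 has optimal distortion for its budget *for each regular loss*.

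Part (a) also shows that Theorem 2 with $m=2k$ is optimal for every fixed finite $p$. With $O(k\log d)$ columns, only a polylogarithmic factor in $k$ can be gained. Part (b) matches the column count of Theorem 3.

### 1.3 Ideas and credit

Theorem 1 uses the sample-and-discard algorithm of [CGK+17, SWZ19]. The new step is to bound all leave-one-out residuals together, using one orthogonal projection.

Theorems 2 and 3 use a different algorithm, built from three classical ideas:

- maximum-volume local search and oversampling [GE96, GT01, OZ18];
- Lewis's determinant maximization and trace inequality [Lew79];
- uniform price increases, as in primal-dual covering algorithms [BE81].

The new steps are Lemma 7 and the use of prices to estimate the unknown error of each column. One construction in Theorem 4(a) adapts the hard instance of [SWZ17].

## 2. General losses: proof of Theorem 1

Put $M=16k$ and $\Gamma=9\rho_g(8M)$.

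**Lemma 5.** If $x,y\in\mathbb R^M$ and $\|y\|_2\le2\|x\|_2$, then $\|y\|_g\le\Gamma\|x\|_g$.

*Proof.* Assume $\sigma=\|x\|_2>0$, and let $\tau=\sigma/\sqrt{2M}$. The coordinates with $|x_i|\ge\tau$ carry at least half of $\sigma^2$. Hence one of them satisfies $g(x_i)/x_i^2\le2\|x\|_g/\sigma^2$.

Let $z_j=\max(|y_j|,\tau)$. Both $z_j$ and $|x_i|$ lie in $[\tau,2\sigma]$, and $2\sigma/\tau=\sqrt{8M}$. Therefore

$$g(y_j)\le\bar g(z_j)\le\rho_g(8M)\,z_j^2\cdot 2\|x\|_g/\sigma^2.$$

Sum over $j$, using $\sum_j z_j^2\le4\sigma^2+\sigma^2/2$. ∎

Fix any decomposition $A=L+\Delta$ with $\operatorname{rank}L\le k$. Let $\delta_j$ be the columns of $\Delta$.

**Lemma 6.** Suppose at least half of the indices $j\in W$ satisfy $\|\delta_j\|_g\le\theta$. Draw $M-1$ independent uniform columns from $W$. With probability at least $1/7$, at least $|W|/8$ columns of $W$ can each be fitted from the sample at cost at most $8\Gamma\theta$.

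*Proof.* Draw one more column, so that there are $M$ exchangeable positions. Call a position *successful* if its optimal regression cost on the other positions is at most $8\Gamma\theta$.

Let $G$ be the set of positions whose error has cost at most $\theta$. Then $\mathbb E|G|\ge M/2$. Let $Q$ be the orthogonal projection of $\mathbb R^G$ onto $\ker L_G$. Since $\sum_i(1-Q_{ii})\le k$, at most $2k=M/8$ positions have $Q_{ii}<1/2$.

For every other $i\in G$, consider

$$r_i=A_GQe_i/Q_{ii}=\Delta_GQe_i/Q_{ii}.$$

Position $i$ has coefficient $1$ here, so $r_i$ is a residual for fitting it from the other positions.

Each row of the matrix with columns $r_i$ has Euclidean norm at most twice that of the corresponding row of $\Delta_G$. Apply Lemma 5 to each row, padding with zeros:

$$\sum_i\|r_i\|_g\le\Gamma\|\Delta_G\|_g\le\Gamma M\theta .$$

So at most $M/8$ of these residuals cost more than $8\Gamma\theta$. The expected number of successful positions is therefore at least $M/2-M/8-M/8=M/4$.

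By exchangeability, the extra position is successful with probability at least $1/4$. Thus the fraction $F$ of $W$ fitted by the sample has $\mathbb EF\ge1/4$. As $F\le1$, this gives $\Pr[F\ge1/8]\ge1/7$. ∎

**Algorithm.** Start with $W=[d]$. While $|W|>16k$, perform the following round.

1. Draw $\lceil7\ln(100d)\rceil$ independent samples as in Lemma 6.
2. For each sample, fit every column of $W$ with the oracle, and sum the $\lceil|W|/8\rceil$ smallest costs.
3. Select the sample with the smallest sum. Keep those $\lceil|W|/8\rceil$ fits and remove their columns from $W$.

Finally, select all remaining columns. There are $O(\log(2d/k))$ rounds, which gives the column bound.

**Cost.** Let $\theta_1\ge\dots\ge\theta_d$ be the sorted values $\|\delta_j\|_g$. Let $s_l$ be the size of $W$ in round $l$. Lemma 6 applies in that round with $\theta=\theta_{\lceil s_l/2\rceil}$. By a union bound, with probability at least $0.99$ every round $l$ costs at most

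$$\lceil s_l/8\rceil\cdot8\,\mathsf{reg}\,\Gamma\,\theta_{\lceil s_l/2\rceil}\le2\,\mathsf{reg}\,\Gamma\, s_l\,\theta_{\lceil s_l/2\rceil}.$$

Let $\nu(u)=|\{i:\theta_i>u\}|$. If $\theta_{\lceil s_l/2\rceil}>u$, then $s_l\le2\nu(u)$. Since $s_{l+1}\le\frac78s_l$, these $s_l$ sum to at most $16\nu(u)$. Integrating over $u$ gives

$$\sum_l s_l\,\theta_{\lceil s_l/2\rceil}\le16\int_0^\infty\nu(u)\,du=16\|\Delta\|_g.$$

The total cost is thus at most $32\,\mathsf{reg}\,\Gamma\|\Delta\|_g$. The algorithm does not depend on $L$, so letting $\|\Delta\|_g$ decrease to $\mathrm{OPT}_g$ proves the first claim.

**Proof of (2).** Take $x,y$ as in the definition of $\rho_g(r)$, and put $t=\lceil y/|x|\rceil$. For $|z|\le y$,

$$g(z)\le t\,\mathsf{ati}_t\,g(z/t)\le\frac{\mathsf{ati}_t}{\mathsf{lin}}\cdot\frac y{|x|}\,g(x).$$

So the ratio defining $\rho_g(r)$ is at most $\mathsf{ati}_t|x|/(\mathsf{lin}\cdot y)$. This is at most $\sqrt r/\mathsf{lin}$ when $t=1$, and at most $2\,\mathsf{ati}_t/(t\,\mathsf{lin})$ when $t\ge2$. ∎

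## 3. A volume lemma

Let $N$ be a norm defined on $n$-row matrices of each width. Call $N$ *$q$-admissible* if, for all compatible matrices $Y,O$ and vectors $y$,

$$N(YO)\le N(Y)\|O\|_{\rm op},\qquad N([Y,y])^q\ge N(Y)^q+N(y)^q. \tag{3}$$

For $q=\infty$, the second condition means $N([Y,y])\ge\max(N(Y),N(y))$. The first condition implies that $N$ is unchanged by orthogonal right multiplication and by appending zero columns.

For a matrix $B$ with $r$ independent columns, define

$$\operatorname{vol}(B)=\Big(\max\{|\det T|:T\in\mathbb R^{r\times r},\ N(BT)\le1\}\Big)^{-1}.$$

Set $\operatorname{vol}(B)=0$ if the columns are dependent. By homogeneity, every square $T$ satisfies

$$|\det T|\operatorname{vol}(B)\le N(BT)^r. \tag{4}$$

Multiplying one column by $\lambda>0$ multiplies the volume by $\lambda$.

Given $B$, abbreviate $\operatorname{vol}(B_S)$ to $\operatorname{vol}(S)$. Call $S$ *stable* if $\operatorname{vol}(S)>0$ and no exchange of one column increases the volume by a factor greater than $4$.

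**Lemma 7.** Let $N$ be $q$-admissible, and let $B=L+E$ with $\operatorname{rank}L\le k$. Let $S$ be stable, with $|S|=m$, and put $M=m+1$. If $j\notin S$ and $G\subseteq S\cup\{j\}$ has size $k+t$ with $t\ge1$, then

$$\min_xN(b_j-B_Sx)\le4e\,M^{-1/q}\,(M/t)^{3/2}\,N(E_G).$$

*Proof.* Denote the left side by $\zeta$, and assume $\zeta>0$. Put $R=S\cup\{j\}$ and $h=\operatorname{vol}(R)/\operatorname{vol}(S)$. Choose $T$ with $N(B_RT)=1$ and $|\det T|=1/\operatorname{vol}(R)$. Write $\|\cdot\|_*$ for the sum of singular values.

*Step 1: $\zeta\le M^{-1/q}h$.* Put column $j$ last. After an orthogonal right multiplication,

$$T=\begin{pmatrix}T'&y\\0&\tau\end{pmatrix}.$$

Let $u=N(B_ST')$ and $v=N(B_Sy+\tau b_j)\ge|\tau|\zeta$. By (4),

$$\frac1{\operatorname{vol}(R)}=|\det T'|\,|\tau|\le\frac{u^mv}{\operatorname{vol}(S)\,\zeta},$$

so $\zeta\le hu^mv$. For finite $q$, (3) gives $u^q+v^q\le1$, and hence

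$$(u^mv)^q\le\max_{0\le z\le1}z(1-z)^m\le1/M.$$

For $q=\infty$, use $u,v\le1$.

*Step 2 (Lewis's trace inequality): every $Y$ with $M$ rows and at most $M$ columns satisfies*

$$\|T^{-1}Y\|_*\le M\,N(B_RY). \tag{5}$$

Pad $Y$ with zero columns and rotate it on the right so that $T^{-1}Y$ is positive semidefinite. Neither side of (5) changes. For $\epsilon>0$, applying (4) to $T+\epsilon Y$ gives

$$\det(I+\epsilon T^{-1}Y)\le(1+\epsilon N(B_RY))^M.$$

Comparing derivatives at $\epsilon=0$ proves (5).

*Step 3: $\|T\|_F\le4e\sqrt M/h$.* Fix $i\in R$, and let $w^\top$ be row $i$ of $T$. Take a determinant maximizer for $R\setminus\{i\}$ and insert a zero row at position $i$. Call the resulting $M\times m$ matrix $Y$, and put $Z=T^{-1}Y$.

By (5), $\|Z\|_*\le M$. By AM–GM, the product of the singular values of $Z$ is at most $(M/m)^m\le e$. Moreover $w^\top Z=e_i^\top Y=0$. Hence

$$\big|\det[Z,\ w/\|w\|_2]\big|\le e.$$

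Multiplying this matrix on the left by $T$ gives $[Y,\ Tw/\|w\|_2]$, whose row $i$ is $(0,\dots,0,\|w\|_2)$. Expanding its determinant along that row yields

$$\frac{\|w\|_2}{\operatorname{vol}(R\setminus\{i\})}\le\frac e{\operatorname{vol}(R)}.$$

Stability gives $\operatorname{vol}(R\setminus\{i\})\le4\operatorname{vol}(S)$. So every row of $T$ has norm at most $4e/h$.

*Step 4: bounding $h$.* Since $\dim\ker L_G\ge t$, there is an $M\times t$ matrix $U$ with orthonormal columns, supported on $G$, with $L_RU=0$. By (5) and (3),

$$\|T^{-1}U\|_*\le M\,N(E_RU)\le M\,N(E_G).$$

Now $(U^\top T)(T^{-1}U)=I_t$. By Cauchy–Binet and Cauchy–Schwarz, the determinant of this product is at most the product of all singular values of the two factors. AM–GM and Step 3 then give

$$1\le\frac{\|U^\top T\|_F}{\sqrt t}\cdot\frac{\|T^{-1}U\|_*}{t}\le\frac{4e\,M^{3/2}N(E_G)}{h\,t^{3/2}}.$$

Combine this with Step 1. ∎

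### The norms we use

Let $N_p(Y)$ be the $\ell_p$ norm of the vector of Euclidean row norms of $Y$. On a single column it is the $\ell_p$ norm.

The norm $N_p$ is $\max(p,2)$-admissible. The first part of (3) holds row by row. For $p\ge2$, the second follows from $(u^2+v^2)^{p/2}\ge u^p+v^p$, and it is immediate for $p=\infty$. For $p\le2$, it is the reverse Minkowski inequality in $\ell_{p/2}$.

If $Y$ has at most $M$ columns $y_j$, then

$$N_p(Y)\le M^{1/\min(p,2)}\max_j\|y_j\|_p. \tag{6}$$

For $p\le2$, bound each row's $\ell_2$ norm by its $\ell_p$ norm. For $p\ge2$, use Minkowski's inequality in $\ell_{p/2}$.

For the Huber loss we use, with $\lambda>0$,

$$N^{(\lambda)}(Y)=\min_{Y=Y'+Y''}\Big(\frac{N_1(Y')^2}{M}+\lambda N_2(Y'')^2\Big)^{1/2}. \tag{7}$$

This is a quotient norm. Applying (3) for $N_1$ and $N_2$ to an optimal decomposition shows that it is $2$-admissible.

### Computing a stable set

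For these norms, a stable set of size $m\le\operatorname{rank}B$ can be found in deterministic polynomial time. Below, "poly" refers to the input length.

By polar decomposition, the matrix $T$ in the definition of volume may be taken positive semidefinite. Computing a nonzero volume then means maximizing the concave function $(\det T)^{1/m}$ over the convex set $\{T\succeq0:N(B_ST)\le1\}$. Each of our norms can be approximated efficiently and is within a factor $2^{\rm poly}$ of the Frobenius norm. The set therefore has inner radius at least $2^{-\rm poly}$ and outer radius at most $2^{\rm poly}$. The ellipsoid method [GLS88] gives an estimate in $[\operatorname{vol}(S),2\operatorname{vol}(S)]$.

Start from any $m$ independent columns, and make an exchange whenever it more than doubles the estimate. The final set is stable.

For the Frobenius norm, the volume is $m^{m/2}\det(B_S^\top B_S)^{1/2}$. So all nonzero volumes lie between $2^{-\rm poly}$ and $2^{\rm poly}$, and only polynomially many exchanges occur. The column scalings used below only multiply volumes by known factors.

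## 4. The $\ell_p$ algorithm: proof of Theorem 2

Put $M=m+1$, $u=m-k+1$, and

$$\alpha=\Big|\frac12-\frac1p\Big|=\frac1{\min(p,2)}-\frac1{\max(p,2)}.$$

If $\operatorname{rank}A\le m$, return a column basis. Otherwise fix, for the analysis, an optimal decomposition $A=L+\Delta$. Then $\mathrm{OPT}_p>0$. All regressions below are convex and are solved within a factor $2$.

For $p=\infty$, take one stable set for $A$ under $N_\infty$. Apply Lemma 7 with $G=S\cup\{j\}$, together with (6). Every column is within $4e(M/u)^{3/2}M^{1/2}\mathrm{OPT}_\infty$ of the selected span, as required.

**Algorithm for $p<\infty$.** Set $c_j=1$ for every $j$. Repeat the following $\lfloor2d/u\rfloor+1$ times, and return the best solution found.

1. Find a stable set $S$ of size $m$, under $N_p$, for the columns $b_j=a_j/c_j^{1/p}$.
2. Fit $A$ from $A_S$ and record the solution.
3. Increase $c_j$ by $1$ for every $j\in S$.

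**Analysis.** Let $\eta=\mathrm{OPT}_p^p/d$. The algorithm does not need this value. Call $j$ *covered* if $\|\delta_j\|_p^p\le c_j\eta$.

Column $j$ is selected while uncovered at most $\|\delta_j\|_p^p/\eta$ times. So there are at most $d$ such selections in total. Hence in some round, fewer than $u/2$ members of $S$ are uncovered. Fix that round. At its start,

$$\sum_jc_j\le d+2dm/u.$$

For the analysis only, replace $c_j$ by $c'_j=\max(c_j,\|\delta_j\|_p^p/\eta)$ for each $j\notin S$. This can only shrink unselected columns, so $S$ remains stable.

For $j\notin S$, let $G$ consist of $j$ and the covered members of $S$. Then $|G|-k>u/2$. The rescaled $L$ still has rank at most $k$, and every rescaled error column in $G$ has norm at most $\eta^{1/p}$. Lemma 7 and (6) give

$$\min_x\|a_j-A_Sx\|_p\le4e\,(2M/u)^{3/2}M^\alpha\,(c'_j\eta)^{1/p}.$$

Finally,

$$\sum_{j\notin S}c'_j\eta\le(2+2m/u)\,\mathrm{OPT}_p^p\le(4M/u)\,\mathrm{OPT}_p^p.$$

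Sum the $p$th powers and include the regression factor $2$. Since $2\cdot4e\cdot2^{3/2}\cdot4<250$, the theorem follows. ∎

## 5. The Huber algorithm: proof of Theorem 3

We use the following standard identity, which can be checked coordinate by coordinate:

$$\|z\|_H=\min_{z=z'+z''}\Big(\|z'\|_1+\tfrac12\|z''\|_2^2\Big). \tag{8}$$

Fix an optimal decomposition $A=L+\Delta$. Put $m=3k$ and $M=3k+1$.

Given $\eta>0$ and positive integer counters $c_j$, call $j$ *covered* if $\|\delta_j\|_H\le c_j\eta$. Partition the columns into groups

$$W_l=\{j:\kappa^l\le c_j<\kappa^{l+1}\},\qquad l\ge0.$$

If $A_{W_l}$ has rank at most $m$, let $S_l$ be a column basis for it. Otherwise let $S_l$ be a stable set of size $m$ for the columns $b_j=a_j/(c_j\eta)$, $j\in W_l$, under the norm (7) with $\lambda=\kappa^l\eta$.

**Lemma 8.** There is an absolute constant $C_1$ with the following property. If $S_l$ is a basis for its group, or contains $2k$ covered columns, then every $j\in W_l$ satisfies

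$$\min_x\|a_j-A_{S_l}x\|_H\le C_1\kappa\,c_j\eta.$$

*Proof.* The basis case and the case $j\in S_l$ are trivial. Otherwise let $G$ consist of $2k$ covered members of $S_l$.

By (8), the rescaled error of each $i\in G$ splits into two parts. One has $\ell_1$ norm at most $1$. The other has squared $\ell_2$ norm at most $2/(c_i\eta)\le2/\lambda$. Hence

$$N^{(\lambda)}(E_G)^2\le M+2M=3M.$$

Apply Lemma 7 with $q=2$ and $t=k$, noting that $M/t\le4$. Column $b_j$ has a residual of norm at most $32e\sqrt3<C_0:=151$. By (7), this residual equals $r'+r''$ with $\|r'\|_1\le C_0\sqrt M$ and $\|r''\|_2^2\le C_0^2/\lambda$.

Multiply by $c_j\eta$ and use (8). The cost of $a_j$ is at most

$$C_0\sqrt M\,c_j\eta+\frac{C_0^2(c_j\eta)^2}{2\lambda}\le\big(2C_0+C_0^2/2\big)\kappa\,c_j\eta,$$

because $\sqrt M\le2\kappa$ and $c_j\eta<\kappa\lambda$. ∎

**Algorithm for a given $\eta$.** Start with all $c_j=1$, and repeat the following.

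1. Compute the groups and the sets $S_l$. Fit each column from its group's set, within a factor $2$.
2. If every column $j$ costs at most $2C_1\kappa c_j\eta$, return $\bigcup_lS_l$ and these fits.
3. Otherwise choose one group containing a violating column, and increase $c_j$ by $1$ for all $j$ in its set $S_l$.

Abort if Step 3 would be executed more than $d/k$ times.

**Analysis.** In any run that returns, $c_j\le1+d/k$ for all $j$, and $\sum_jc_j\le4d$. Such a run has at most $1+\log_\kappa(1+d/k)$ nonempty groups, which gives the column bound. Its cost is at most $8C_1\kappa d\eta$.

Suppose $\mathrm{OPT}_H/d\le\eta\le2\,\mathrm{OPT}_H/d$. By Lemma 8, each execution of Step 3 increments more than $k$ uncovered columns. The total number of increments of uncovered columns is at most $\sum_j\|\delta_j\|_H/\eta\le d$. So the run does not abort, and its cost is at most $16C_1\kappa\,\mathrm{OPT}_H$.

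It remains to find such an $\eta$. If $\operatorname{rank}A\le k$, return a basis. Otherwise let $f>0$ be the optimal rank-$k$ Frobenius error, which can be approximated by an SVD. The function $v\mapsto H(\sqrt v)$ is increasing and concave, and vanishes at $0$. Hence $H(\|Y\|_F)\le\|Y\|_H\le nd\,H(\|Y\|_F)$ for all $Y\in\mathbb R^{n\times d}$, and so

$$H(f)\le\mathrm{OPT}_H\le nd\,H(f).$$

Try the $O(\log(2nd))$ relevant powers of two for $\eta$, and keep the best returned solution. ∎

## 6. Lower bounds: proof of Theorem 4

We use the theorem of Kashin and Garnaev–Gluskin [GG84]. For $1\le t<w$, there is a subspace $K\subset\mathbb R^w$ of codimension $t$ such that

$$\|x\|_1\ge c_0\sqrt{t/\ln(ew/t)}\;\|x\|_2\qquad\text{for all }x\in K, \tag{9}$$

where $c_0>0$ is an absolute constant.

### Part (a)

Regularity gives

$$g(\lambda x)\le D\lambda^{\log_2D}g(x)\qquad(\lambda\ge1). \tag{10}$$

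Choose two scales attaining at least half the supremum $\rho_g(k)$. Let $z$ be the larger one. Let $t\in[1,k]$ be the squared ratio of the larger to the smaller, rounded down to an integer. The rounding loses at most a factor $D$, so

$$\varphi:=\frac{t\,g(z/\sqrt t)}{g(z)}\qquad\text{satisfies}\qquad\max(\varphi,1/\varphi)\ge\frac{\rho_g(k)}{2D}.$$

Put $w=4\beta t$. We will construct a block $B$ with $w$ columns, and numbers $\mu,\mu'>0$, such that:

- $B$ has an approximation of rank at most $t$ and cost at most $w\mu$;
- $\|Bx\|_g\ge\mu'$ whenever some coordinate of $x$ equals $1$.

Let $A$ be block diagonal with $\lfloor k/t\rfloor$ copies of $B$. Then $2\beta k\le d\le4\beta k$ and $\mathrm{OPT}_g\le d\mu$. At least $d/2$ columns are unselected, and each costs at least $\mu'$ on the rows of its own block. The distortion is therefore at least $\mu'/(2\mu)$.

**Case $\varphi\le1$.** Take $B=zI_w$ and $\mu'=g(z)$.

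Let $V\in\mathbb R^{t\times w}$ have independent uniform entries $\pm1/\sqrt t$. The matrix $zV^\top V$ agrees with $B$ on the diagonal. Each off-diagonal entry is $z\xi/\sqrt t$, where $\xi$ is a normalized sum of independent signs. By (10) and the bound $\Pr[|\xi|>s]\le2e^{-s^2/2}$, its expected loss is $O_D(g(z/\sqrt t))$.

So some $V$ gives $\mu=O_D(w\,g(z/\sqrt t))$, and

$$\mu'/\mu=\Omega_D\big(1/(\beta\varphi)\big).$$

For $g=|x|^p$ with $p>2$, choose $t=k$ and take $p$th roots. This gives the stated $\ell_p$ bound.

**Case $\varphi>1$.** By (9), there is a subspace $K$ of codimension $t$ on which $\|x\|_1\ge\gamma\sqrt w\|x\|_2$. Here $\gamma=c_1/\beta$ for an absolute constant $0<c_1\le1$.

Let $V$ have $t$ orthonormal rows and kernel $K$. Form $B$ by stacking $R$ copies of $V$ above $zI_w$, with $R$ large. Zeroing the last $w$ rows leaves rank $t$, so we may take $\mu=g(z)$.

Let $x$ have a coordinate equal to $1$, so $\|x\|_2\ge1$. If $\|Vx\|_2>\gamma/4$, then $\|Bx\|_g\ge R\,g(\gamma/(4\sqrt t))$, which we can make arbitrarily large.

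Otherwise $x$ is within Euclidean distance $\gamma\|x\|_2/4$ of $K$. Therefore

$$\|x\|_1\ge\big(\tfrac34-\tfrac14\big)\gamma\sqrt w\|x\|_2=\tfrac12\gamma\sqrt w\|x\|_2.$$

Coordinates of magnitude below $\gamma\|x\|_2/(4\sqrt w)$ contribute at most half of this lower bound. By Cauchy–Schwarz, there are at least $\gamma^2w/16$ other coordinates. For large $R$ we may thus take

$$\mu'=\frac{\gamma^2w}{16}\,g\Big(\frac{\gamma z}{4\sqrt w}\Big)\ge c\,\beta^{-C}\,t\,g(z/\sqrt t),$$

where the inequality uses (10). Hence $\mu'/\mu\ge c\beta^{-C}\varphi$. ∎

### Part (b)

Put

$$\omega=\lceil400\kappa\rceil,\qquad J=1+\left\lfloor\frac{\log(d/k)}{\log(2\omega^3)}\right\rfloor,\qquad\Lambda=\omega^{3J}.$$

Let $v$ be a vector with one entry $\Lambda$ and $\Lambda^3$ entries $1/\Lambda$. Directly from the definition of $H$,

$$\|v\|_H\le\tfrac32\Lambda,\qquad\|\xi v\|_H\ge\tfrac12\Lambda(\xi+\xi^2)\quad\text{for }1/\Lambda\le\xi\le\Lambda. \tag{11}$$

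Build a block with column types $l=0,\dots,J-1$. It contains $\omega^{3l}$ identical columns of type $l$. Such a column has:

- the entry $\omega^{-2l}$ in each of $R$ common rows, with $R$ large;
- $\Lambda\omega^{-3l}$ stacked copies of $v$, in rows private to type $l$;
- zeros elsewhere.

The block has at most $(2\omega^3)^{J-1}\le d/k$ columns. Let $A$ be block diagonal with $k$ such blocks, padded with zero columns. Zeroing all private rows leaves rank $k$, so

$$\mathrm{OPT}_H\le\tfrac32kJ\Lambda^2.$$

Suppose no column of type $l$ is selected from some block. Consider any fit of a column of that type. Let $x_i$ be its total coefficient on the columns of type $i\ne l$ in the same block, and define

$$\xi_i=\tfrac14\,2^{-|i-l|}\omega^{2(i-l)}\in[1/\Lambda,\Lambda].$$

If $|x_i|<\xi_i$ for all $i\neq l$, then $|\sum_{i\ne l}x_i\omega^{-2i}|\le\omega^{-2l}/2$. The common rows then cost at least $R\,H(\omega^{-2l}/2)$, which exceeds $\omega\Lambda^2$ for large $R$.

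Otherwise $|x_i|\ge\xi_i$ for some $i\ne l$. By (11), the private rows of type $i$ cost at least $\frac12\Lambda^2\omega^{-3i}(\xi_i+\xi_i^2)$. With $s=|i-l|\ge1$,

$$\omega^{3(l-i)}\xi_i=\tfrac14(\omega/2)^s\quad\text{if }i<l,\qquad\omega^{3(l-i)}\xi_i^2=\tfrac1{16}(\omega/4)^s\quad\text{if }i>l.$$

Both expressions are at least $\omega/64$. In every case, each column of the missing type costs at least $\omega^{-3l}\cdot\omega\Lambda^2/128$. The type as a whole costs at least $\omega\Lambda^2/128$.

A selection of at most $kJ/2$ columns misses at least $kJ/2$ of the $kJ$ pairs (block, type). Its cost is at least $kJ\omega\Lambda^2/256>\kappa\,\mathrm{OPT}_H$. Since $J=\Omega(1+\log_\kappa(d/k))$, the claim follows. ∎
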